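# A Trichotomy for Dynamic Enumeration of MSO Queries and Regular Infixes on Words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a monadic second-order (MSO) query on words and an MSO-definable order on its answers, such as the lexicographic order. In *dynamic enumeration*, a word of length $n$ undergoes letter substitutions, and at any time we must be able to list the answers in that order with constant delay.

We classify the update time for all such queries. Each query falls into one of three decidable classes. In the first, updates take constant time. In the second, they take time $O(\log\log n)$, and constant time is impossible under the prefix-$U_1$ hypothesis. In the third, the optimal time is $\Theta(\log n/\log\log n)$, unconditionally. Such a classification was previously known only for Boolean queries. For substitution updates, it improves the known $O(\log n)$ bound for every MSO query, and improves it exponentially for every first-order query.

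We also prove a trichotomy for enumerating, in an arbitrary order, the infixes that belong to a regular language $L$. It applies whenever some letter of the alphabet occurs in no word of $L$.

## 1 Introduction

An MSO query with $r$ free first-order variables selects a set of $r$-tuples of positions in a word, called its *answers*. A basic example selects the *$L$-infixes* for a regular language $L$, that is, the pairs of positions delimiting a factor in $L$. For a fixed query, a word of length $n$ can be indexed in time $O(n)$ so that the answers are enumerated with constant delay [6, 12]. This remains true if the answers must come in a prescribed MSO-definable order [8], even on compressed words [13]. We ask how long it takes to repair the index when one letter is replaced by another.

Losemann and Martens [14] obtained logarithmic update time and delay on words. Niewerth and Segoufin [16] achieved constant delay with update time $O(\log n)$, also for insertions and deletions, and this was later extended to trees [2]. To our knowledge, $O(\log n)$ is still the best general bound for substitutions, even for first-order (FO) queries. These constant-delay algorithms choose the order of the answers themselves. Lexicographic order can be supported under updates through direct access, at the price of logarithmic or polylogarithmic delay [9, 15]. The influence of the order has recently been studied for conjunctive queries [3].

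Boolean queries are much better understood. Building on Frandsen, Miltersen and Skyum [11], Amarilli, Jachiet and Paperman [5] divided the regular languages into three classes, with update times $O(1)$, $O(\log\log n)$ and $\Theta(\log n/\log\log n)$. Amarilli, Dziadek and Segoufin [4] began the search for an analogue for enumeration. They gave a sufficient condition for enumerating $L$-infixes with constant update time, delay and additional memory, and showed that enumeration and membership have incomparable tractable cases. They asked for a complete characterization, for an $O(\log\log n)$ class, and for an extension to general MSO queries.

**Contributions.** We answer these three questions for enumeration in a prescribed order. Our main result (Theorem 3.3) is a decidable trichotomy for all MSO queries and all MSO-definable orders. It rests on one principle: *the class of a query is determined by the cost of maintaining its first $c$ answers*, for a constant $c$ computable from the query. The work lies in showing that later answers are never harder. This is not evident, because they may depend on group computations that no fast data structure can maintain.

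We first prove general upper bounds (Theorem 4.7). Update time $O(\log n/\log\log n)$ suffices for MSO and $O(\log\log n)$ suffices for FO, with constant delay and constant additional memory. Each bound is optimal for its logic.

We then return to $L$-infixes with no prescribed order, and prove a second decidable trichotomy (Theorem 7.2). It covers every regular language that omits a letter of the alphabet, as happens when matches cannot cross a line break.

Our results differ from the setting of [4] in two respects. The algorithms specific to the two faster classes may use linear working memory during enumeration. Also, unordered enumeration without an omitted letter remains open. We show that classifying it requires settling a static problem close to integer sorting (Proposition 7.4).

Several ingredients come from earlier work. Factorization forests are due to Simon [18], and were used for static enumeration in [8, 12]. Our dynamic forests adapt the alternation of runs and small groups in [5], as well as its idea of keeping group values correct only in total. Erasing visited letters from a membership structure, and tracking rare occurrences, are ideas used in [4].

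**Paper structure.** Section 2 defines the problem, and Section 3 states the trichotomy. Section 4 develops dynamic forests and the general bounds. Section 5 derives equations from the first $c$ answers, and Section 6 turns them into algorithms. Section 7 treats unordered infix enumeration, and Section 8 concludes. One proof is deferred to the appendix.

## 2 Preliminaries and Problem Statement

**Ranked queries.** Words over a finite alphabet $\Sigma$ are logical structures with the order on positions and one predicate per letter. A *ranked query* $Q=(\varphi,\prec)$ consists of an MSO formula $\varphi(x_1,\dots,x_r)$ with $r\ge1$, and an MSO formula $\prec$ that defines a strict linear order on the answers of $\varphi$ in every word. The query is fixed, and all constants may depend on it.

**Dynamic enumeration problem.** We maintain a word of length $n$ under letter substitutions. On request, we list its answers in the order $\prec$. The *delay* bounds the time before the first answer, between two answers, and after the last. An update may interrupt an enumeration, which is then abandoned.

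We use the unit-cost RAM with cells of $\Theta(\log n)$ bits. All our algorithms are deterministic and have worst-case bounds, linear preprocessing and linear total memory.

An enumeration never writes to the maintained structure. When we describe it as doing so, the writes go to a lazily initialized array of overrides, which can be emptied in constant time [1, Exercise 2.12]. We also use *occurrence lists* [4]. These are unordered doubly linked lists of positions, with constant-time insertion, deletion and size.

**Semigroups.** We write $x^\omega$ for the idempotent power of an element of a finite semigroup $S$, and $\mathcal R(x)$ and $\mathcal L(x)$ for its classes under Green's relations. A sequence $s_1,\dots,s_k$ is *smooth* if its elements and its product lie in one $\mathcal J$-class. We use two standard facts [17].

- **(G1)** A pair $(s,t)$ is smooth iff $\mathcal L(s)\cap\mathcal R(t)$ contains an idempotent. A sequence is smooth iff all its consecutive pairs are. Its product then lies in the $\mathcal H$-class $\mathcal R(s_1)\cap\mathcal L(s_k)$.
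- **(G2)** If $(s,t)$ is smooth, then $t$ is determined by $s$, $st$ and $\mathcal R(t)$, and symmetrically for $s$.

By (G2), we can update the product of a smooth sequence in constant time when its first or last element is removed.

## 3 Dynamic Membership and the Trichotomy

In *dynamic membership*, we maintain under substitutions whether the word belongs to a fixed regular language. Let $\mu$ be its syntactic morphism. A *stability index* is an integer $k\ge1$ with $\mu(\Sigma^k)=\mu(\Sigma^{2k})$, and this set $S$ is the *stable semigroup*. Two decidable classes of languages are defined from it.

- A language is in **QSG** if $x^{\omega+1}yx^\omega=x^\omega yx^{\omega+1}$ for all $x,y\in S$.
- It is in the subclass **QLZG** if $x^{\omega+1}y=yx^{\omega+1}$ for all idempotents $e\in S$ and all $x,y\in eSe$.

The *prefix-$U_1$ problem* is to maintain a subset of $\{1,\dots,n\}$ under insertions and deletions, and to decide for a given $i$ whether it has an element at most $i$. The *prefix-$U_1$ hypothesis* [5] says that this cannot be done in constant time per operation.

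**Theorem 3.1** ([5, Theorem 1.1]). *Dynamic membership for a language in QLZG takes constant time per operation, with linear preprocessing and memory. For a regular language outside QLZG, constant time is impossible under the prefix-$U_1$ hypothesis. For a regular language outside QSG, time $\Omega(\log n/\log\log n)$ is necessary.*

We associate with $Q$ languages describing its first answers. Let $\dot\Sigma$ be a dotted copy of $\Sigma$.

**Definition 3.2.** Let $i\ge1$, $1\le j\le r$ and ${\bowtie}\in\{<,=,>\}$. The *test language* $L_{i,j}^{\bowtie}$ consists of the words over $\Sigma\cup\dot\Sigma$ with exactly one dotted position $q$ such that the undotted word has an $i$-th answer $(x_1,\dots,x_r)$ and $x_j\bowtie q$. Let $\mathcal F_c(Q)$ be the set of test languages with $i\le c$.

Test languages are MSO-definable, hence effectively regular.

**Theorem 3.3.** *From a ranked query $Q$ one can compute an integer $c=c(Q)$ such that the following holds.*

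1. *If $\mathcal F_c(Q)\subseteq\mathrm{QLZG}$, then $Q$ can be enumerated with constant delay and constant update time.*
2. *Otherwise, if $\mathcal F_c(Q)\subseteq\mathrm{QSG}$, then $Q$ can be enumerated with constant delay and update time $O(\log\log n)$. Under the prefix-$U_1$ hypothesis, delay and update time cannot both be constant.*
3. *Otherwise, $Q$ can be enumerated with constant delay and update time $O(\log n/\log\log n)$. Every data structure has delay or update time $\Omega(\log n/\log\log n)$.*

*It is decidable which case applies.*

*Proof of the lower bounds.* To maintain membership in $L_{i,j}^{\bowtie}$, keep an occurrence list of the dotted positions and an enumeration structure for the undotted word. A membership query requires at most $i$ answers. Now apply Theorem 3.1. ∎

The upper bounds are proved in Sections 4–6.

**Example 3.4.** Let $\Sigma=\{a,b,e\}$, and order the $\Sigma^*a\Sigma^*$-infixes by increasing left endpoint.

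If ties are broken by decreasing right endpoint, the query is in case 1. Its first $i$ answers depend only on the first and last $i$ letters and on whether an $a$ occurs between them. If ties are broken by increasing right endpoint, the query is in case 2. Its first answer now locates the leftmost $a$.

Next, list from left to right the $a$'s preceded by an even number of $a$'s. This query is in case 2, since its $i$-th answer is the $(2i-1)$-th $a$. Yet testing whether a given position is an answer is as hard as prefix parity. The query listing the $b$'s preceded by an even number of $a$'s is in case 3.

## 4 Dynamic Forests and a General Enumeration Algorithm

We build forests of bounded height in which an update changes only a bounded number of nodes. We begin with the property that makes them easy to navigate.

**Definition 4.1.** A *selector* over an alphabet $\Gamma$ is an MSO-definable partial map $f$ sending a word to one of its positions. Its *cut language* is the regular language $\{U\diamond V : f(UV)\le|U|\}$, where the *cut* $\diamond$ is a fresh letter.

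Moving the cut to the right preserves membership in a cut language.

**Lemma 4.2.** *Let the morphism $\mu$ recognize a cut language $K$, and let $S$ be a subsemigroup of $\mu(\Gamma^+)$. Suppose that the images of $X_1,X_2,X_3\in\Gamma^+$ form a smooth sequence in $S$. Then $UX_1X_2\diamond X_3V\in K$ implies $UX_1\diamond X_2X_3V\in K$.*

*Proof.* Let $s_k=\mu(X_k)$. By (G1), there are idempotents $e\in\mathcal L(s_1)\cap\mathcal R(s_2)$ and $f\in\mathcal L(s_2)\cap\mathcal R(s_3)$. Write $e=s_2a$ and $f=bs_2$ with $a,b\in S^1$, and put $y=bs_2a$. Then $s_2y=e$ and $ys_2=f$, so $s_1s_2y=s_1$ and $ys_2s_3=s_3$.

Choose $Y\in\Gamma^+$ with image $y$. The hypothesis gives $UX_1X_2\diamond YX_2X_3V\in K$. Moving the cut gives $UX_1X_2Y\diamond X_2X_3V\in K$. This word has the same image as $UX_1\diamond X_2X_3V$. ∎

**Forests.** Fix a finite semigroup $S$ with $H$ classes for $\mathcal J$, and a representative of each $\mathcal H$-class. *Rounding* an element replaces it by its representative.

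Each node $v$ of a forest has a label $\lambda(v)\in S$. Its *class* is the $\mathcal J$-class of this label. Its *profile* is the set of classes of $v$ and its descendants. Two consecutive nodes of a layer are *linked* if they have the same profile and their labels form a smooth pair.

**Definition 4.3.** A *forest* for $s_1,\dots,s_m\in S$ has layers $0,\dots,2H$. Layer $0$ consists of leaves labelled $s_1,\dots,s_m$.

- An odd layer has one node, called a *run*, above each maximal sequence of linked nodes of the previous layer.
- A positive even layer partitions the previous layer into *groups* of two or three consecutive nodes. If that layer has a single node, it forms a group by itself.

In an *exact* forest, each internal label is the product of the labels of the children. In a *rounded* forest, this product is rounded at every run with at least two children.

Classes weakly decrease in the $\mathcal J$-order as we go up, and a run has the same profile as its children.

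**Lemma 4.4.** *The top layer of a forest has a single node.*

*Proof.* We show by induction on $k\ge1$ that, if layer $2k-1$ has at least two nodes, then all profiles in layer $2k$ have size at least $k+1$. The case $k=H$ proves the lemma.

The profiles in layer $2k-1$ have size at least $k$. Consecutive runs are not linked, by (G1) and maximality. So each group contains two consecutive unlinked runs. If their profiles differ, their union has size at least $k+1$. Otherwise, they have the same class $C$, and the class of the group is strictly below $C$. This adds a new class to the profile. ∎

We store each layer as a doubly linked list. Nodes store their label and profile, and point to their first and last children, but not to their parent. A leaf is *extremal* if the path from the root to it takes the first or last child of every run it meets.

**Lemma 4.5.** *Given a leaf and its ancestors, we can replace it by a nonempty bounded sequence of leaves in constant time. This replaces a bounded interval of nodes in each layer. For exact forests, it also takes $O(1)$ queries for the product of an interval of leaves, unless the leaf is extremal. Two exact forests can be concatenated in constant time without such queries.*

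The proof, in Appendix A, rebuilds the layers from the bottom up around the modified leaf.

**Corollary 4.6.** *Under substitutions of leaves, a rounded forest can be maintained in time $O(\log\log n)$, and an exact forest in time $O(\log n/\log\log n)$.*

*Proof.* Index the nodes of each layer by their leftmost leaves, in a van Emde Boas tree [10]. Predecessor searches then give the ancestors of any leaf. Interval products in a fixed semigroup can be maintained and queried in time $O(\log n/\log\log n)$; see [11] and the appendix of [5]. All these structures can be built in linear time. ∎

**Theorem 4.7.** *Every ranked query can be enumerated with constant delay, constant additional memory, and update time $O(\log n/\log\log n)$. If $\varphi$ and $\prec$ are first-order, the update time can be reduced to $O(\log\log n)$.*

*Proof.* Encode an answer by marking its coordinates in the word. For each $j$, consider the selector that maps a word marked with an answer to the $j$-th coordinate of the next answer. On an unmarked word, it gives the $j$-th coordinate of the first answer. Let $\mu$ recognize these $r$ cut languages. We maintain an exact forest for the unmarked word, over $S=\mu(\Sigma^+)$.

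The enumeration stores a set $P$ of nodes: the root, the marked leaves and their ancestors. For each internal node of $P$, it stores the product of each maximal interval of children outside $P$. These intervals and the leaves in $P$ divide the marked word into $O(1)$ pieces with known images. By trying a cut at each boundary, we find the piece containing the $j$-th coordinate of the next answer, or learn that there is no next answer.

Suppose that this piece is an interval of siblings. Below a group, it has at most three nodes. Below a run, Lemma 4.2 places the coordinate under its first or last node. In either case we identify the correct node and add it to $P$, using (G2) to split the product if necessary. After $O(H)$ such steps we reach a leaf.

Once all coordinates are found, we output them and move the marks. We remove the nodes no longer needed from $P$, multiplying the products of intervals that merge. This takes constant time and memory.

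In the first-order case, the cut languages are FO-definable, so we can choose $S$ aperiodic. Its $\mathcal H$-classes are singletons, so rounded forests are exact. ∎

The FO bound is optimal: the prefix-$U_2$ problem is first-order and requires time $\Omega(\log\log n)$ [5].

The next lemma lets us edit a second, auxiliary word during enumeration.

**Lemma 4.8.** *Fix finitely many selectors. Starting from a nonempty word of bounded length, we can support two operations in constant time: evaluate a selector, and replace the selected letter by a nonempty word of bounded length. Each letter may carry $O(1)$ cells of data that the selectors do not see.*

*Proof.* Keep an exact forest for a morphism recognizing all the cut languages. Descend to the selected leaf as in the preceding proof. This yields its ancestors, and Lemma 4.2 shows that it is extremal. Apply Lemma 4.5. ∎

## 5 From Test Languages to Equations

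The faster algorithms read only a bounded number of new letters per answer. In this section, we show that the unread part of the word satisfies the equations of QSG or QLZG, however many answers have been produced.

**Configurations.** Let $\Gamma=\Sigma\uplus(\Sigma\times2^{\{1,\dots,r\}})$. Letters of $\Sigma$ are *closed*. The other letters are *open*, and carry a possibly empty set of marks. A word over $\Gamma$ is a *configuration of rank $i$* if:

- its underlying word has at least $i$ answers;
- the first $i$ answers use only open positions;
- the marks encode the $i$-th answer, or are absent if $i=0$.

Opening further positions preserves these conditions.

For each $j$, consider the selector that maps a configuration of rank $i$ to the $j$-th coordinate of answer $i+1$. A single MSO formula defines it for all ranks. Let $K_j$ be its cut language. Let $\eta$ be the product of the syntactic morphisms of $K_1,\dots,K_r$, and let $M$ be its image.

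Choose $p\ge1$ with $\eta(\Sigma^p)=\eta(\Sigma^{2p})$, and call this semigroup $T$. Then $T=\eta(\Sigma^{kp})$ for every $k\ge1$. From now on, lengths do not count cuts. Let $N\subseteq M$ be the set of images of words whose length is divisible by $p$. The constant of Theorem 3.3 is

$$c=\big((p+2)\,|M|\big)^r+1.$$

**Proposition 5.1.** *If $\mathcal F_c(Q)\subseteq\mathrm{QSG}$, then*

$$x^{\omega+1}yx^\omega=x^\omega yx^{\omega+1}\qquad\text{for all }x\in T,\ y\in N.\tag{E1}$$

*If $\mathcal F_c(Q)\subseteq\mathrm{QLZG}$, then for every idempotent $e\in T$,*

$$x^{\omega+1}y=yx^{\omega+1}\qquad\text{for all }x\in eTe,\ y\in eNe.\tag{E2}$$

*Proof.* For (E1), put $e=x^\omega$. We must show that no $K_j$ distinguishes the two sides in any context $(U,V)$.

By the pigeonhole principle, we may assume that $U$ and $V$ each have fewer than $|M|$ letters. Likewise, $y$ has a preimage $Y$ with fewer than $p|M|$ letters and length divisible by $p$.

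Let $\sigma$ be a common multiple of $p$ and of stability indices of all languages in $\mathcal F_c(Q)$. Append a nonempty closed word of image $e$ to each of $U$ and $Y$, and prepend one to $V$. We can do this so that $\sigma$ divides the length of $Y$. The padding changes neither side of the equation and adds no open letter.

Choose $X,E\in\Sigma^\sigma$ with images $x,e$. Choose $m$ so that $m$-th powers are idempotent in $M$ and in the syntactic monoids of $\mathcal F_c(Q)$. For (E1), consider

$$z=U\,X^{m+1}\,Y\,X^m\,V,\qquad z'=U\,X^m\,Y\,X^{m+1}\,V.$$

For (E2), put $F=E^m$ and $Z=(FXF)^{m+1}$, and consider

$$z=U\,ZF\,Y\,F\,V,\qquad z'=U\,F\,Y\,FZ\,V.$$

Take the underlying words of $z$ and $z'$, and dot the same position of $U$, $Y$ or $V$ in both. By hypothesis, the resulting words belong to the same languages of $\mathcal F_c(Q)$. Hence, for each $i\le c$, the $i$-th answer exists in both underlying words or in neither. Moreover, its coordinates compare in the same way with every position of $U$, $Y$ and $V$.

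Suppose that $z\in K_j$. It has fewer than $(p+2)|M|$ open positions, so its configuration has rank $i<c$. The first $i$ answers use only open positions, all of which lie in $U$, $Y$ or $V$. The first $i$ answers of $z'$ therefore use the corresponding positions, and $z'$ also gives a configuration of rank $i$.

The cut is adjacent to a position of $U$, $Y$ or $V$. So the $j$-th coordinate of answer $i+1$ precedes the cut in $z'$ too, and $z'\in K_j$. The converse is symmetric. ∎

## 6 Enumeration Algorithms for the Two Faster Classes

Divide the word into *blocks* of $p$ letters. We may assume $n\ge p$. At the start of an enumeration, all blocks are closed and the last $n\bmod p$ letters are open. Blocks are always opened as a whole.

Both algorithms represent the current configuration by a *frontier*. This is a word, maintained with Lemma 4.8, that lists the open letters explicitly and abbreviates closed intervals by single letters. Open letters store their positions in the input.

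In each round, we open blocks until all coordinates of the next answer are open. We give these letters provisional marks, which are ignored when evaluating $\eta$. We then output the answer, erase the old marks, and make the provisional ones current. Each of these changes of marks is an operation of Lemma 4.8. It remains to explain how to find the next answer in constant time.

### 6.1 Doubly Logarithmic Updates

Assume (E1). We maintain a rounded forest over $T$, whose leaves are the images of the blocks. Rounding can make labels wrong, and higher nodes can even have the wrong class. We show that one group element per class suffices to correct all these errors.

**Twists.** Let $C$ be a $\mathcal J$-class of $T$ containing an idempotent $e$. Let $G_C$ be the group $\mathcal R(e)\cap\mathcal L(e)$. It is abelian, by (E1) with $x,y\in G_C$.

For $t\in C$, choose $a_t\in\mathcal R(t)\cap\mathcal L(e)$ depending only on $\mathcal R(t)$, and $b_t\in\mathcal R(e)\cap\mathcal L(t)$ depending only on $\mathcal L(t)$. By Green's lemma, $t=a_t\gamma(t)b_t$ for a unique $\gamma(t)\in G_C$. We round $t$ to $a_tb_t$. For $\delta\in G_C$, define the *twist*

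$$t^\delta=a_t\,\gamma(t)\delta\,b_t.$$

For a class without an idempotent, let $G_C$ be trivial and $t^\delta=t$.

**Lemma 6.1.** *Let $t,t'\in C$ and $\delta\in G_C$.*

1. *If $u,v\in T^1$ and $utv\in C$, then $u\,t^\delta v=(utv)^\delta$.*
2. *For every $y\in N$, we have $t^\delta\,y\,t'=t\,y\,(t')^\delta$.*

*Proof.* For the first point, put $s=utv$. The element $ua_t$ lies in $C$, hence in $\mathcal R(s)\cap\mathcal L(e)$. So $ua_t=a_sg$ for some $g\in G_C$. Similarly, $b_tv=g'b_s$ with $g'\in G_C$. By commutativity, both sides equal $a_s\,g\gamma(t)g'\delta\,b_s$.

For the second point, (E1) gives $\delta\,(b_tya_{t'})\,e=e\,(b_tya_{t'})\,\delta$. Multiply on the left by $a_t\gamma(t)$ and on the right by $\gamma(t')b_{t'}$. ∎

**Items and defects.** A *range* is an interval of at least two children of a run. We treat it as a node whose children are its members. Its profile is theirs, and its label is their rounded product. A run with at least two children is identified with the range of all its children. An *item* is a node or a range. Its *value* $\operatorname{val}(I)$ is the true product of the leaves below it.

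If the labels of the members of a range $I$ have product $t$, its *defect* is $\gamma(t)$. Thus $t$ is $\lambda(I)$ twisted by the defect. For members with labels $t_1,\dots,t_k$, the defect is

$$\prod_{i=1}^{k}\gamma(t_i)\ \prod_{i=1}^{k-1}b_{t_i}a_{t_{i+1}},\tag{1}$$

where every factor lies in $G_C$ by (G1).

Consider a family of pairwise disjoint items, each viewed as the root of a tree. Let $\Delta_C$ be the product of the defects of all ranges of class $C$ that are vertices of these trees.

The family is *saturated* if every class occurring in its profiles is the class of one of its items. In that case, choose one item of each occurring class as its *sink*. The *corrected label* $\hat\lambda(I)$ is $\lambda(I)^{\Delta_C}$ for the sink of $C$, and $\lambda(I)$ for the other items.

**Lemma 6.2.** *Let $I_1,\dots,I_m$ be a saturated family. For all $y_1,\dots,y_{m-1}\in N$,*

$$\operatorname{val}(I_1)\,y_1\cdots y_{m-1}\operatorname{val}(I_m)=\hat\lambda(I_1)\,y_1\cdots y_{m-1}\,\hat\lambda(I_m).$$

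*Proof.* List the classes as $C_1,\dots,C_H$, with classes higher in the $\mathcal J$-order first. Let $\Pi_0$ be the left side, with each value written as a product of leaves. To obtain $\Pi_k$, take each topmost vertex whose class is among $C_1,\dots,C_k$. Replace the leaves below it by its label, or by its corrected label if it is one of the $I_i$. Then $\Pi_H$ is the right side. We show that $\Pi_{k-1}=\Pi_k$.

Let $v$ be a vertex of class $C_k$. We claim that the part of $\Pi_{k-1}$ below $v$ equals $\lambda(v)$ twisted by all defects of class $C_k$ at or below $v$.

This is clear for a leaf. Otherwise, a child of an earlier class contributes its label. By induction, a child of class $C_k$ contributes its twisted label. Lemma 6.1(1) collects these twists on the product of the children's labels. That product is $\lambda(v)$, twisted by the defect of $v$ if $v$ is a range. This proves the claim.

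If $C_k$ occurs at all, its sink is one of the topmost vertices of that class. All factors between these vertices lie in $N$. Lemma 6.1(2) moves all their twists to the sink, which gives $\Pi_k$. ∎

Rounded forests therefore retain the navigation property of exact ones.

**Lemma 6.3.** *Suppose that a range with at least $H+3$ members is entirely closed in a configuration. If it contains a coordinate of the next answer, this coordinate lies below its first or last member.*

*Proof.* Suppose instead that coordinate $j$ lies below the middle one of three consecutive members $v_1,v_2,v_3$.

There are at least $H$ other members, all with the same profile. For each class in this profile, choose a node of that class at or below one of these other members, using a different member for each class. Together with $v_1,v_2,v_3$, the chosen nodes form a saturated family. Take the chosen nodes as sinks.

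Replace the factor below each item of the family by a closed word whose image is its corrected label. By Lemma 6.2, this preserves membership in $K_j$ for a cut just before or just after $v_2$. So the latter cut is accepted and the former is not. But the three new factors for $v_1,v_2,v_3$ have a smooth sequence of images. This contradicts Lemma 4.2. ∎

**Preprocessing and updates.** We maintain the rounded forest by Corollary 4.6, together with the totals $\Delta_C$ for its root. By (1), these are products of one factor per link in an even layer and one factor per node belonging to such a link. By Lemma 4.5, an update changes $O(1)$ factors. Since the groups are abelian, we can divide out the old factors and multiply by the new ones. The update time is $O(\log\log n)$.

**Enumeration.** The closed letters of the frontier are items, whose labels and profiles are visible to selectors. Initially the only item is the root. We keep the totals $\Delta_C$ for the items of the frontier.

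We *expand* an item as follows.

- A range is replaced by its first member, the node or range formed by its middle members (if any), and its last member.
- Any other internal node is replaced by its children.
- A leaf is replaced by the $p$ open letters of its block.

By (1), an expansion changes only $O(1)$ factors of the totals.

The frontier can be saturated in $O(1)$ expansions. Process $C_1,\dots,C_H$ in order. While $C_k$ occurs in a profile but no item has class $C_k$, expand the leftmost item whose profile contains $C_k$. The next such item is a node in a lower layer, so this stops within $2H$ steps. The expanded items have classes strictly below $C_k$. Hence items of earlier classes are preserved.

On a saturated frontier, take the leftmost item of each class as its sink. The letters between two consecutive items form whole blocks. So Lemma 6.2 evaluates $\eta$ on the configuration with a cut at any boundary between frontier letters. For each of the finitely many values of $(\Delta_C)_C$, this evaluation is MSO-definable on the frontier. A selector therefore finds the letter containing coordinate $j$ of the next answer, or reports that there is no next answer.

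To find coordinate $j$, we repeatedly saturate, select this letter, and expand it if it is an item. By Lemma 6.3, at most $H+3$ expansions of the item containing the coordinate bring it into an item of a lower layer. After $O(H^2)$ iterations, the selected letter is open. The delay is constant, which proves case 2 of Theorem 3.3.

### 6.2 Constant-Time Updates

Assume (E2). A *gap* of a configuration is a maximal interval of closed blocks. Put

$$d=|T|+1,\qquad\tau=(2d+1)(2|T|+5).$$

A closed block is *inner* if the window of $2d+1$ blocks centred on it lies within its gap. The content of this window is its *pattern*.

**Lemma 6.4.** *If an inner block contains a coordinate of the next answer, then its pattern occurs fewer than $\tau$ times in every gap.*

*Proof.* Let $\beta$ be the block, containing coordinate $j$. By the pigeonhole principle on prefixes and suffixes, its window factors into whole blocks as $PDR$, with $\beta$ inside $D$, so that

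$$\eta(P)e=\eta(P),\qquad e'\eta(R)=\eta(R)$$

for some idempotents $e,e'\in T$.

Let $D_0$ and $D_1$ be $D$ with a cut just before and just after $\beta$. Put $A=e\,\eta(D)\,e'$ and $A_k=e\,\eta(D_k)\,e'$. Let $u$ and $v$ be the images of the configuration to the left and right of $D$. Then

$$uA_0v\notin\eta(K_j),\qquad uA_1v\in\eta(K_j).\tag{2}$$

Suppose that some gap has $\tau$ occurrences of the pattern. It has $2|T|+5$ disjoint ones, of which at most two overlap our window. So $|T|+2$ disjoint occurrences lie on one side of our window.

Consider the factor from the start of $D$ in one of them to the start of $D$ in the next. It is preceded by $P$, so in the product it can be replaced by $x_i=Ah_i$ for some $h_i\in e'Te$. Two prefix products of $x_1,\dots,x_{|T|+1}$ coincide, say at $i<i'$. We can therefore insert the idempotent $f=(x_{i+1}\cdots x_{i'})^\omega$ after $x_i$ without changing the product.

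Both the insertion point and the start of our own $D$ follow a copy of $P$. The factor between them can thus be replaced by an element of $eNe$. By (E2), we can move $f$ across it. Hence $uA_kv=ufA_kv$ for $k=0,1$.

Write $f=Ah$ with $h\in e'Te$. Replacing $h$ by $hf$, we may assume that $hAh=h$. Then $Ah\in eTe$ and $hA\in e'Te'$ are idempotents. Applying (E2) first at $e'$ and then at $e$ gives

$$AhA_k=A(hA)(hA_k)=A(hA_k)(hA)=(Ah)(A_kh)A=(A_kh)(Ah)A=A_khA.$$

By (2), we obtain $uA_1hAv\in\eta(K_j)$ and $uAhA_0v\notin\eta(K_j)$. Choose closed words representing $e$, $e'$ and $h$. The two products are then images of the same word with two placements of the cut, and the second placement is further right. This is impossible in a cut language. ∎

**Opening blocks.** We maintain an occurrence list of the inner blocks for each pattern. Substituting a letter or opening a block changes $O(1)$ entries.

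Suppose that a round starts with $g$ gaps. We collect all closed blocks that are not inner, and all entries of the lists of size less than $g\tau$. We open the collected blocks, starting from the ends of the gaps. By Lemma 6.4, all coordinates of the next answer are now open.

The number of gaps stays bounded. Opening blocks from the ends of gaps creates no new gap. A round that collects $k$ nonempty lists multiplies the number of gaps by at most $1+k\tau\le(1+\tau)^k$. These lists then stay empty for the rest of the enumeration. If there are $\pi$ possible patterns, there are therefore always at most $g_{\max}=(1+\tau)^\pi$ gaps. In particular, each round opens $O(1)$ blocks.

**Evaluating the gaps.** We cannot compute the image of each gap separately, but we can compute their joint effect. Consider the word of blocks, with every open block replaced by a fresh letter $\square$.

Let $1\le g\le g_{\max}$, $\bar y\in N^{g-1}$ and $t\in M$. Let $R_{\bar y,t}$ be the regular language of words over $\Sigma^p\cup\{\square\}$ that have exactly $g$ maximal nonempty $\square$-free factors $u_1,\dots,u_g$ and satisfy

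$$\eta(u_1)\,y_1\cdots y_{g-1}\,\eta(u_g)=t.$$

**Lemma 6.5.** *Every language $R_{\bar y,t}$ is in QLZG.*

*Proof.* Take nonempty words $E,X,Y$ over $\Sigma^p\cup\{\square\}$. Choose $m>g$ so that $m$-th powers are idempotent in $M$ and in the syntactic monoid of $R_{\bar y,t}$. Put $F=E^m$ and $Z=(FXF)^{m+1}$. It suffices to show that $Z\,FYF$ and $FYF\,Z$ are interchangeable in every context.

- If $EX$ contains both a block and $\square$, then $Z$ has more than $g$ gaps. Both words are rejected in every context.
- If $EX$ contains only $\square$, both words have the form $\square^+Y\square^+$. They produce the same gaps.
- If $EX$ contains only blocks, then $F$ has an idempotent image $e\in T$. In a context giving exactly $g$ gaps, each stretch of $\square$'s in $Y$ is assigned the same $y_i$ in both words. So $FYF$ contributes the same element of $eNe$ to both products, and (E2) applies. ∎

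We maintain membership in these finitely many languages by Theorem 3.1. Updates take constant time. When the enumeration opens a block, it substitutes $\square$ for that block in these structures, using the override array.

The frontier has one letter per gap, and we also store the endpoints of the gaps. Opening a block replaces the $k$-th gap letter, for some $k\le g_{\max}$, by a word of bounded length. This is an operation of Lemma 4.8.

A bounded number of membership queries gives the entire function

$$\theta:\ \bar y\mapsto\eta(u_1)\,y_1\cdots y_{g-1}\,\eta(u_g).$$

Place a cut in the frontier, and let $y_0,\dots,y_g$ be the images of the stretches before, between and after the gap letters. The configuration with this cut has image $y_0\,\theta(y_1,\dots,y_{g-1})\,y_g$. If there is no gap, its image is simply $y_0$.

For each of the finitely many functions $\theta$, this evaluation is MSO-definable on the frontier. Selectors therefore find the coordinates of the next answer, or report its absence, in constant time. This proves case 1 and completes the proof of Theorem 3.3. ∎

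## 7 Infix Enumeration in an Arbitrary Order

We now let the algorithm choose the order in which it lists the $L$-infixes. A *separator* for $L$ is a letter $\#\in\Sigma$ that occurs in no word of $L$. Let $L_{\ge k}$ be the regular language of words with at least $k$ $L$-infixes. Let $Q_L$ be the ranked query that orders the $L$-infixes by increasing right endpoint, then by decreasing left endpoint.

**Definition 7.1.** A position of a word is *active* if it is an endpoint of an $L$-infix of that word. The language $L$ is *self-covering* if, for some $d$, no word of $L$ has $d$ consecutive inactive positions.

**Theorem 7.2.** *Let $L$ be a regular language with a separator, and let $c=c(Q_L)$. For enumeration of the $L$-infixes in an arbitrary order, the following holds.*

1. *If $L$ is self-covering, then constant delay and constant update time are possible.*
2. *Otherwise, if $L_{\ge1},\dots,L_{\ge c}$ are in QSG, then constant delay and update time $O(\log\log n)$ are possible. Under the prefix-$U_1$ hypothesis, delay and update time cannot both be constant.*
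3. *Otherwise, constant delay and update time $O(\log n/\log\log n)$ are possible. Every data structure has delay or update time $\Omega(\log n/\log\log n)$.*

*It is decidable which case applies.*

*Proof.* **Decidability and case 3.** The words of $L$ with their active positions marked form an effectively regular language. So $L$ is self-covering iff a trim automaton for this language has no cycle of unmarked letters. Case 3 follows from Theorems 3.1 and 4.7, since enumerating up to $k$ answers decides membership in $L_{\ge k}$.

**Lower bound in case 2.** An unmarked cycle gives nonempty words $u,v,u'$ such that every $uv^ku'$ belongs to $L$ and has no active position in $v^k$. Each of these words has at most $|uu'|^2$ $L$-infixes, and powers of $v$ have none.

Represent a subset of $\{1,\dots,m\}$ by $u$ followed by $m+1$ slots of length $|v|(|u'|+1)$. A slot is filled with separators if its index is in the set, and with copies of $v$ otherwise. For a query $i$, temporarily write $u'\#\cdots\#$ in slot $i+1$.

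At most two maximal separator-free factors contain anything besides copies of $v$. So there are at most $2|uu'|^2$ answers, and we can list them all. The infix from position $1$ to the end of $u'$ is among them iff the set has no element at most $i$. This solves prefix-$U_1$ with $O(1)$ updates and enumeration steps per operation.

**Upper bound in case 2.** Fix $k\le c$. We show that the stable semigroup of $L_{\ge k}$ is aperiodic. Let the length of $X$ be a stability index $\sigma$, and let $m$ be a large multiple of the idempotent exponent. Fix a context $(U,V)$.

If some power of $X$ has an $L$-infix, then both $UX^mV$ and $UX^{m+1}V$ are in $L_{\ge k}$. Otherwise, choose $Y\in V\#^+$ of length divisible by $\sigma$. The separator and the QSG equation give

$$\begin{aligned}
UX^{m+1}V\in L_{\ge k}&\iff UX^{m+1}YX^m\in L_{\ge k}\\
&\iff UX^mYX^{m+1}\in L_{\ge k}\iff UX^mV\in L_{\ge k}.
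\end{aligned}$$

A regular language has an aperiodic stable semigroup iff it is definable in $\mathrm{FO}[<,\mathrm{MOD}]$, first-order logic with modular predicates on positions [7]. Let $\nu(x,y)$ count the $L$-infixes inside the interval $[x,y]$. By relativization, this logic defines $\nu(x,y)\ge k$ for every $k\le c$.

For $i\le c$, the right endpoint of the $i$-th answer of $Q_L$ is the least $y$ with $\nu(1,y)\ge i$. Its left endpoint is the greatest $x$ with

$$\nu(x,y)\ge\nu(x,y-1)+i-\nu(1,y-1).$$

Both counts on the right are below $i$, and the whole right side is at most $i$. So all languages of $\mathcal F_c(Q_L)$ are definable in $\mathrm{FO}[<,\mathrm{MOD}]$. They therefore lie in QSG, and Theorem 3.3 applies.

**Case 1.** Let $d$ be as in Definition 7.1. We maintain an occurrence list of the $L$-infixes of length at most $d+1$. Each update changes $O(1)$ entries.

The enumeration goes through this list. For each entry, it *schedules* the positions of that infix. It then *opens* scheduled positions until none is pending. Whenever it finds an answer, it also schedules all positions within distance $d$ of the two endpoints. No position is scheduled twice.

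Each maximal open interval has an exact forest, accessible from its endpoints. To open a position $q$, concatenate the forests of the adjacent open intervals with a dotted leaf for $q$. Use the procedure of Theorem 4.7 to list the $L$-infixes of the resulting interval that contain the dot. Then remove the dot as in Lemma 4.8. One morphism can recognize all the cut languages needed. Opening $q$ thus costs $O(1)$, plus $O(1)$ per answer found.

An answer is found exactly when its last unopened position is opened, so there are no repetitions. All short answers are found. In a longer answer, every position is within distance $d$ of an interior active position, which is an endpoint of a strictly shorter answer. By induction on length, all answers are found.

When $m$ answers have been found, at most $m+1$ list entries have been visited and $O(m+1)$ positions have been scheduled. The time spent is therefore $O(m+1)$. Buffering the answers in a queue and releasing them at a suitable fixed rate gives constant delay. The total time not charged to individual answers is $O(n)$. We can therefore pause the search whenever the queue holds more than $n$ answers, which keeps the memory linear. ∎

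**Example 7.3.** Take an alphabet with a separator and a neutral letter $e$, which may be inserted anywhere and is omitted from the expressions. The languages $b^*a$ and $(aa)^*a$, treated by separate arguments in [4], are self-covering. The languages $aa$ and $(aa)^+$ are in case 2, with the words $ae^ka$ showing that they are not self-covering. The language $b(aa)^*b$ is in case 3.

**Languages without a separator.** In general, easy answers can provide just enough time for a computation whose complexity is itself unclear.

In the *alternation problem*, we receive an unsorted list of $k$ distinct integers from $\{1,\dots,n\}$, each coloured $a$ or $b$. We must decide whether their colours, in increasing order, spell a word of $(ab)^+$. We allow $O(n)$ memory and $O(n)$ preprocessing that depends only on $n$. Sorting solves this problem, but we know no algorithm with time $O(k)$.

**Proposition 7.4.** *Let $\Sigma=\{a,b,e,\#\}$ and*

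$$L=\#\Sigma^*(a+b)\ +\ (a+b)\Sigma^*\#\ +\ \#(e^*ae^*b)^+e^*\#.$$

*The $L$-infixes can be enumerated in some order with constant delay and constant update time iff the alternation problem can be solved in time $O(k)$.*

*Proof.* Given an enumeration structure, preprocess $\#e^n\#$. On an input list, write its $k$ letters and enumerate. There are $2k+1$ answers if the colours spell a word of $(ab)^+$, and $2k$ otherwise.

Conversely, keep occurrence lists of the $k$ letters in $\{a,b\}$ and of the $k'$ letters $\#$. If either list is empty, there is no answer. Otherwise, output the $kk'$ answers formed by one position from each list. In parallel, find the nearest $\#$ on each side of every $a$ and $b$, and group these letters accordingly. Solve the alternation problem on each group enclosed by two $\#$'s. This takes time $O(kk')$ and finds all remaining answers. ∎

## 8 Conclusion and Future Work

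The three regimes of dynamic membership also govern ranked enumeration for all MSO queries on words, and a bounded number of initial answers determines the regime. The same regimes govern unordered infix enumeration when the language has a separator.

Several questions remain. As for membership, the separation of the first two classes depends on the prefix-$U_1$ hypothesis, and $O(\log\log n)$ need not be tight for every query of the second class. We have not characterized which queries in these classes admit constant additional memory. Unordered enumeration without a separator is also open, including the cases $aa$ and $(aa)^+$ over $\{a,e\}$ raised in [4]. Finally, it would be interesting to know whether the first answers still determine the complexity under insertions and deletions, or on trees.

## A Proof of Lemma 4.5

For a replacement, let $W_0$ consist of the replaced leaf. For a concatenation, join the two lists in each layer, and let $W_0$ consist of the two leaves at the junction. Their ancestors are found by following last-child and first-child pointers from the two roots.

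Let $W_k^+$ be $W_k$ extended by one node on each side, where possible. Let $W_{k+1}$ be the set of parents of the nodes of $W_k^+$. These are intervals of old nodes, and $|W_{k+1}|\le|W_k|+2$. We find $W_{k+1}$ by walking along $W_k^+$ from a known ancestor, comparing nodes with the first-child and last-child pointers of the next layer.

Working upwards, we replace each $W_k$ by a nonempty bounded sequence of new nodes. Suppose that layer $k$ has been rebuilt. The nodes of layer $k+1$ outside $W_{k+1}$ keep their children and labels. It remains to partition the interval $J$ formed by the other nodes of the new layer $k$.

**Groups.** If layer $k+1$ consists of groups, then $J$ has bounded length. It has at least two nodes unless it is the whole layer. We divide it into groups and compute their labels and profiles directly.

**Runs.** If layer $k+1$ consists of runs, then only links involving new nodes can have changed. So the two ends of $J$ are still boundaries of runs.

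The nodes of $J$ to the left of $W_k^+$ belong to one old run, and remain linked in sequence to the first node of $W_k^+$. The same holds on the right. Call these two possibly empty intervals the *tails*. We find the new runs by testing $O(1)$ links between the tails. Their profiles and rounded labels follow from their first and last children, by (G1).

For exact labels, we also need the products of the tails. Two interval queries provide them in general. For an extremal leaf or a concatenation, $W_k^+$ contains either two nodes with different old parents or an end of the layer. So the tails do not belong to the same old run. Each tail is then obtained from its old run by removing $O(1)$ children at one end, and (G2) gives its product in constant time.

There are $2H+1$ layers, so the total time is constant. ∎
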